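\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},ref=(\arabic*),
  leftmargin=2.35em,itemsep=0.2em,topsep=0.3em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[section]

\DeclareMathOperator{\ch}{ch}
\newcommand{\chiP}{\chi_{P}}
\newcommand{\chiDP}{\chi_{DP}}
\newcommand{\chiDPP}{\chi_{DPP}}
\newcommand{\E}{\mathbb E}
\newcommand{\set}[1]{\{#1\}}

\title{\large\bfseries The online DP-chromatic number can exceed the
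DP-chromatic number by a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Kim, Kostochka, Li and Zhu introduced online DP-coloring and found graphs
whose online DP-chromatic number $\chiDPP$ is larger than their
DP-chromatic number $\chiDP$. Bradshaw proved that the difference can be
arbitrarily large, and asked whether the ratio $\chiDPP/\chiDP$ can stay
bounded away from one as the two parameters grow.

We answer this question affirmatively, even with the smaller paint number
$\chiP$ in place of $\chiDPP$. There is an absolute constant $c>0$ such
that, for every sufficiently large integer $k$, some graph $G$ satisfies
$\chi(G)=\chiDP(G)=k$ and $\chiDPP(G)\ge\chiP(G)\ge(1+c)k$.
The main step is a DP-coloring theorem for the join of a complete graph $K$
and a graph $J$ whose order is a small fraction of the number of colors.
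It shows that, up to an error of $\varepsilon|V(J)|$ colors, the colors that
can be saved on $J$ at each single vertex of $K$ can be saved for $K$ as a
whole, with no consistency assumption on the matchings.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A \emph{$k$-fold cover} of a graph $G$ consists of pairwise disjoint sets
$L(v)$ of $k$ colors, one for each vertex $v$, and a perfect matching between
$L(u)$ and $L(v)$ for each edge $uv$. A \emph{coloring} of the cover chooses
a color $\varphi(v)\in L(v)$ for every vertex $v$ so that no two chosen colors
are matched. The graph $G$ is \emph{DP-$k$-colorable} if every $k$-fold cover
of $G$ has a coloring, and the least such $k$ is the \emph{DP-chromatic number}
$\chiDP(G)$. This parameter was introduced by Dvo\v{r}\'ak and
Postle~\cite{DvorakPostle}. It is an upper bound on the choice number $\ch(G)$.

Schauz~\cite{Schauz} and Zhu~\cite{Zhu} strengthened list coloring in another
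direction. In the \emph{painting game}, each vertex $v$ starts with $f(v)$
tokens. In each round, Lister marks a set of uncolored vertices and removes
one token from each of them, and Painter then colors an independent set of
marked vertices. Lister wins if a round ends with an uncolored vertex that has
no tokens, and Painter wins if all vertices get colored. The graph is
\emph{$f$-paintable} if Painter has a winning strategy. The \emph{paint number}
$\chiP(G)$ is the least $k$ such that $G$ is $f$-paintable for the constant
function $f=k$.

Kim, Kostochka, Li and Zhu~\cite{KKLZ} combined the two notions by letting
Lister reveal several colors in a round, together with the matchings between
them. The resulting parameter is the \emph{online DP-chromatic number}
$\chiDPP(G)$. We do not need the precise rules, but only the facts that
\[
 \ch(G)\le\chiP(G)\le\chiDPP(G),\qquad
 \ch(G)\le\chiDP(G)\le\chiDPP(G),
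\]
and that $\chiDPP(G)\le d+1$ whenever $G$ is $d$-degenerate.

It is natural to ask how much Painter loses by playing online. For list
coloring, Duraj, Gutowski and Kozik~\cite{DGK} showed that
$\chiP(K_{n,n})-\ch(K_{n,n})$ tends to infinity. This gives no separation for
DP-coloring, since $\chiDP(K_{n,n})$ is far larger than both parameters. In
fact, Bernshteyn~\cite{Bernshteyn} proved that every graph $G$ of average
degree $d\ge2e$ satisfies
\begin{equation}\label{eq:degree}
 \chiDP(G)\ge\frac{d/2}{\ln(d/2)}.
\end{equation}
Kim, Kostochka, Li and Zhu~\cite{KKLZ} found graphs with
$\chiP(G)\ge\chiDP(G)+1$, and Bradshaw~\cite{Bradshaw} constructed, for every
$t$, a graph with $\chiP(G)\ge\chiDP(G)+t$. In his examples $t$ is small
compared with $\chiDP(G)$, and he left the following question open.

\begin{question}[Bradshaw~\cite{Bradshaw}]\label{que:ratio}
Is there a sequence of graphs $G_1,G_2,\ldots$ with $\chiDP(G_i)\to\infty$ and
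\[
 \lim_{i\to\infty}\frac{\chiDPP(G_i)}{\chiDP(G_i)}>1\,?
\]
\end{question}

Our main result answers Question~\ref{que:ratio} affirmatively. Lister does
not even need the extra freedom of the online DP-coloring game.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every sufficiently large integer
$k$ admits a graph $G$ with
\[
 \chi(G)=\chiDP(G)=k\qquad\text{and}\qquad\chiP(G)\ge(1+c)k.
\]
\end{theorem}

Together with inequality~\eqref{eq:degree}, this gives the following bounds.

\begin{corollary}\label{cor:bounds}
For the constant $c$ of Theorem~\ref{thm:main} and $k\to\infty$,
\[
 (1+c)k\le\max\set{\chiDPP(G):\chiDP(G)=k}\le(2+o(1))k\ln k,
\]
and the same bounds hold with $\chiP$ in place of $\chiDPP$.
\end{corollary}

\begin{proof}
The lower bounds come from Theorem~\ref{thm:main}. If $\chiDP(G)=k$, then
inequality~\eqref{eq:degree} shows that all subgraphs of $G$ have average
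degree at most $(2+o(1))k\ln k$. This bounds the degeneracy of $G$, and the
upper bounds follow.
\end{proof}

The constant $c$ in our proof is very small. We do not determine whether
$\chiDPP/\chiDP$ is bounded, which is a further question
in~\cite{Bradshaw}.

The difficult part of Theorem~\ref{thm:main} is the upper bound on
$\chiDP(G)$. We derive it from a general result about joins with complete
graphs. Given a cover and an edge $uv$, let $\pi_{uv}\colon L(u)\to L(v)$ be
the bijection defined by the matching, so that $\pi_{vu}=\pi_{uv}^{-1}$.

\begin{theorem}\label{thm:join}
For every positive integer $s$ and every $\varepsilon>0$, there is $\delta>0$
with the following property. Let $H$ be the join of a graph $J$ and a complete
graph $K$, and fix a $k$-fold cover of $H$, where $|V(J)|\le\delta k$. Let
$S_v\subseteq L(v)$ for each $v\in V(J)$, and let $\mathcal P$ be a partition
of $V(J)$ into independent sets of size at most $s$. Suppose that, for every
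$z\in V(K)$, the partition $\mathcal P$ has a refinement into at most
\[
 k-|V(K)|-\varepsilon|V(J)|
\]
classes, each class $C$ satisfying
\begin{equation}\label{eq:rich}
 \Bigl|\bigcap_{v\in C}\pi_{vz}(S_v)\Bigr|\ge\varepsilon k.
\end{equation}
Then the cover has a coloring $\varphi$ with $\varphi(v)\in S_v$ for all
$v\in V(J)$.
\end{theorem}

Condition~\eqref{eq:rich} allows us to color $C$ so that it forbids just one
color at $z$. For list coloring with a common list on $K$, the class $C$ then
forbids just one color at every vertex of $K$, and the conclusion is immediate.
In a general cover, the same coloring of $C$ may forbid $|C|$ colors at every
other vertex of $K$. The closest earlier result that we know is due to
Bernshteyn, Kostochka and Zhu~\cite{BKZ}, who proved that the join of $J$ and
$K$ has equal chromatic and DP-chromatic numbers when $|V(K)|\ge3|E(J)|$. They
also showed that this equality may require $|V(K)|$ to be quadratic in
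$|V(J)|$. To obtain a linear gap, we need $|V(K)|$ to be linear in $|V(J)|$,
and we need to restrict the colors available on $J$.

The graph in Theorem~\ref{thm:main} consists of many copies of such a join,
attached to a common set of vertices. Attaching copies in order to shorten
lists goes back to Erd\H{o}s, Rubin and Taylor~\cite{ERT}. Gadgets of the shape
that we use, in which a smaller graph with shortened lists is joined to a large
clique, appear in the work of Gu and Xu~\cite{GuXu} on the strong fractional
choice number. Our gadget is a complete multipartite graph with small parts.
That Lister can gain from playing online on such graphs was shown by Kim, Kwon,
Liu and Zhu~\cite{KKLZ2012}.

Section~\ref{sec:main} contains the construction and deduces
Theorem~\ref{thm:main} from Theorem~\ref{thm:join}. Section~\ref{sec:join}
proves Theorem~\ref{thm:join} by analyzing a random greedy coloring of $K$.

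Throughout, graphs are finite, simple and nonempty, and
$[m]=\set{1,\ldots,m}$. The \emph{join} of two vertex-disjoint graphs is
obtained by adding all edges between them. We write $\pi_{vv}$ for the identity
map on $L(v)$. It is convenient to let Lister mark the empty set. This does not
affect his winning strategies below, from which such rounds can be omitted.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The gadget is built from independent sets of size four. Suppose that each of
the four vertices may use about half of the colors. If the available colors are
known in advance, then two colors suffice for the four vertices. If they are
revealed online, then Lister can force three. We use linearly many such sets,
and a large clique adds up the differences.

\subsection{The graph $H(k,t)$}\label{subsec:gadget}

Let $k\ge40$ and $1\le t\le k/20$ be integers. Let $K$ be a complete graph on
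$k-5t$ vertices, and let $J$ be the complete multipartite graph with $2t$ parts
of size four. Let $H(k,t)$ be the join of $J$ and $K$. Put
\[
 m=k+t-1,\qquad \ell=\lfloor m/2\rfloor-1,\qquad
 f(v)=\begin{cases}
 m,&v\in V(K),\\
 \ell,&v\in V(J).
 \end{cases}
\]

\begin{lemma}\label{lem:lister}
The graph $H(k,t)$ is not $f$-paintable.
\end{lemma}

\begin{proof}
Lister labels two vertices in each part of $J$ as \emph{odd} and the other two
as \emph{even}. He then plays rounds $1,\ldots,m$. In every round he marks all
uncolored vertices of $K$. In odd rounds he also marks the uncolored odd
vertices of $J$, and in even rounds he also marks the uncolored even vertices.
If Painter colors two vertices of a part in the same round, and the other two
vertices of that part are still uncolored, then these other two have the same
label, and Lister changes the label of one of them. He makes no other changes.

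Suppose that Lister has not won by the end of round $m$. All vertices of $K$
are then colored. A vertex of $J$ changes its label at most once. Hence, as
long as it is uncolored, it is marked in at least one of the rounds $2i-1$ and
$2i$ for every $i\in[\lfloor m/2\rfloor]$, with at most one exception. Since it
has only $\ell=\lfloor m/2\rfloor-1$ tokens, it is colored as well.

Lister never marks more than two vertices of a part at once. So Painter could
finish a part in fewer than three rounds only by coloring two of its vertices
in one round and the other two in a later round. This is impossible, because
after the first of these rounds the remaining two vertices have different
labels. Thus each part takes at least three rounds.

Every nonempty independent set of $H(k,t)$ is a single vertex of $K$ or a
subset of a part of $J$. It follows that
\[
 m\ge(k-5t)+3\cdot2t=m+1,
\]
a contradiction.
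\end{proof}

\begin{lemma}\label{lem:four}
Let $X_1,X_2,X_3,X_4$ be subsets of a $k$-element set, each of size at least
$9k/20$. Then $[4]$ can be partitioned into two nonempty classes, each class
$C$ satisfying $|\bigcap_{i\in C}X_i|\ge k/20$.
\end{lemma}

\begin{proof}
Call a nonempty set $C\subseteq[4]$ \emph{rich} if
$|\bigcap_{i\in C}X_i|\ge k/20$, and suppose that there is no partition of
$[4]$ into two rich classes. Every singleton is rich, so no triple is rich.
Also, no two rich pairs are disjoint. By symmetry, we may assume that all rich
pairs contain $1$, or that all rich pairs are contained in $\set{1,2,3}$.

In the first case, no pair in $\set{2,3,4}$ is rich, and hence
\[
 |X_2\cup X_3\cup X_4|\ge\frac{27k}{20}-\frac{3k}{20}>k,
\]
which is impossible. In the second case, we use the inequality
\[
 |X_1|+|X_2|+|X_3|+2|X_4|
 \le2k+|X_1\cap X_2\cap X_3|+\sum_{i=1}^3|X_i\cap X_4|,
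\]
which is checked by comparing the contributions of a single element to the two
sides. The left-hand side is at least $45k/20$, and the right-hand side is less
than $44k/20$. This is again impossible.
\end{proof}

For the rest of this section, let $\delta\le1/10$ be a constant given by
Theorem~\ref{thm:join} for $s=4$ and $\varepsilon=1/20$.

\begin{lemma}\label{lem:offline}
Suppose that $8t\le\delta k$. Fix a $k$-fold cover of $H(k,t)$ and, for each
$v\in V(J)$, a set $S_v\subseteq L(v)$ of size at least $9k/20$. Then the cover
has a coloring $\varphi$ with $\varphi(v)\in S_v$ for all $v\in V(J)$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the partition of $V(J)$ into its $2t$ parts, and let
$z\in V(K)$. For each part, apply Lemma~\ref{lem:four} to the four subsets
$\pi_{vz}(S_v)$ of $L(z)$, where $v$ ranges over the part. This refines
$\mathcal P$ into $4t$ classes satisfying inequality~\eqref{eq:rich} with
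$\varepsilon=1/20$. Since $|V(J)|=8t\le\delta k$ and
\[
 4t\le5t-\frac{8t}{20}=k-|V(K)|-\varepsilon|V(J)|,
\]
Theorem~\ref{thm:join} gives the required coloring.
\end{proof}

\subsection{Construction of the graph $G$}\label{subsec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge8/\delta$ and $t=\lfloor\delta k/8\rfloor$. Then $k\ge80$ and
$\delta k/16\le t\le k/80$. Let $m$, $\ell$ and $f$ be as in
Subsection~\ref{subsec:gadget}, and put $d=m-\ell$.

Take an independent set $W=\set{w_1,\ldots,w_d}$ and pairwise disjoint copies
$H_\sigma$ of $H(k,t)$, one for each
$\sigma=(\sigma_1,\ldots,\sigma_d)\in[m]^d$. Write $J_\sigma$ for the copy of
$J$ in $H_\sigma$, and join every vertex of $W$ to every vertex of every
$J_\sigma$. Finally, add a complete graph on $k$ vertices as a separate
component. Let $G$ be the resulting graph.

We begin with the DP-chromatic number. Given a $k$-fold cover of $G$, color the
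complete component greedily and color $W$ arbitrarily. At each vertex of each
$J_\sigma$, the number of colors not matched to a color used on $W$ is at least
\[
 k-d=k-\lceil m/2\rceil-1\ge\frac{k-t}{2}-1\ge\frac{9k}{20}.
\]
By Lemma~\ref{lem:offline}, the coloring extends to each $H_\sigma$. Different
copies are not adjacent, so $G$ is DP-$k$-colorable. As $G$ contains a clique
of size $k$, we have $\chi(G)=\chiDP(G)=k$.

It remains to show that Lister wins when every vertex has $m$ tokens.
Initially, call all copies $H_\sigma$ \emph{active}. Lister plays $d$ stages.
In the $j$th round of stage $i$, he marks $w_i$ together with all vertices of
$J_\sigma$ for every active copy $H_\sigma$ with $\sigma_i=j$. The stage ends
when Painter colors $w_i$, which must happen in some round $j\le m$. From then
on, a copy $H_\sigma$ remains active only if $\sigma_i=j$. In such a copy, the
vertices of $J_\sigma$ were marked exactly once during the stage, and none of
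them was colored, since they are adjacent to $w_i$.

After $d$ stages, exactly one copy $H_\sigma$ is active, and it is entirely
uncolored. The vertices of $J_\sigma$ have $m-d=\ell$ tokens each, and the
other vertices of $H_\sigma$ still have $m$ tokens each. Lister now wins on
$H_\sigma$ by Lemma~\ref{lem:lister}. Consequently,
\[
 \chiP(G)\ge m+1=k+t\ge\Bigl(1+\frac{\delta}{16}\Bigr)k.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:join}}\label{sec:join}

A coloring of $J$ forbids a small set of colors at each vertex of $K$. We
suppose that no such coloring extends to $K$. In
Subsection~\ref{subsec:twisted}, we show that the matchings inside $K$ must
then be consistent around most triangles. In Subsection~\ref{subsec:greedy}, we
show that many colors must be forbidden at almost all vertices of $K$
simultaneously. This is an approximate form of Hall's condition. In
Subsection~\ref{subsec:coloring-J}, we color $J$ so that there are too few such
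colors.

Fix $s$ and $\varepsilon$, and put
\[
 p=\Bigl\lceil\frac{10s\,8^s}{\varepsilon^2}\Bigr\rceil,\qquad
 n=|V(K)|,\qquad D=|V(J)|,\qquad \lambda=\frac Dk.
\]
We assume that $\lambda$ is sufficiently small in terms of $s$ and
$\varepsilon$. In particular, $k\ge1/\lambda$ is large. We write $o(D)$ for any
quantity that is at most $D\cdot\eta(\lambda)$, where the function $\eta$
depends only on $s$ and $\varepsilon$ and tends to zero with $\lambda$. We
identify $K$ and $J$ with their vertex sets.

Suppose that the hypotheses of Theorem~\ref{thm:join} hold and its conclusion
fails. A \emph{blocking family} is a family $B=(B_x)_{x\in K}$ of sets
$B_x\subseteq L(x)$ with $|B_x|\le D$ such that $K$ has no coloring in which
every vertex $x$ avoids $B_x$. If $\varphi$ is any coloring of $J$ with
$\varphi(v)\in S_v$ for all $v$, then
\begin{equation}\label{eq:family}
 B_x=\set{\pi_{vx}(\varphi(v)):v\in J}\qquad(x\in K)
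\end{equation}
is a blocking family. Such a coloring can be found greedily, because
inequality~\eqref{eq:rich} implies that $|S_v|\ge\varepsilon k>D$. So a
blocking family exists, and hence $k-D<n$, as otherwise $K$ could be colored
greedily too. The hypothesis on the number of classes gives $n<k$. Thus
\begin{equation}\label{eq:range}
 0<k-n<D\qquad\text{and}\qquad k/2\le n<k.
\end{equation}

\subsection{Twisted pairs}\label{subsec:twisted}

Let $B$ be a blocking family. By a \emph{partial coloring} we mean a coloring
of a subset of $K$ in which every colored vertex $x$ avoids $B_x$. For an
uncolored vertex $y$, let $U(y)$ be the set of colors in $L(y)\setminus B_y$
that are not matched to the color of any colored vertex of $K$. If exactly $r$
vertices of $K$ are uncolored, then
\begin{equation}\label{eq:available}
 |U(y)|\ge k-D-(n-r)\ge r-D.
\end{equation}
We say that $y$ is \emph{safe} if $|U(y)|\ge r$.

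\begin{observation}\label{obs:safe}
Every partial coloring has fewer than $D$ safe vertices.
\end{observation}

\begin{proof}
Suppose that $Y$ is a set of $D$ safe vertices. Color the uncolored vertices of
$K\setminus Y$ greedily. This is possible by inequality~\eqref{eq:available},
since more than $D$ vertices are uncolored before each step. Then color $Y$
greedily. Each $y\in Y$ had at least $r$ available colors, and at most $r-1$
further vertices are colored before $y$. So all of $K$ gets colored, contrary
to the choice of $B$.
\end{proof}

Let $y\in K$ and $a\in L(y)$. An ordered pair $(x,x')$ of distinct vertices of
$K\setminus\set y$ is \emph{twisted at $(y,a)$} if the colors $\pi_{yx}(a)$ and
$\pi_{yx'}(a)$ are not matched to each other. Let $\tau(y,a)$ be the number of
such pairs divided by $n^2$. This quantity depends only on the cover.

Twisted pairs play the role of nonadjacent neighbors of $y$. The proof of the
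next lemma adapts the random coloring of Molloy and Reed~\cite{MolloyReed} for
graphs with sparse neighborhoods; see~\cite{BPP} for its use in DP-coloring.

\begin{lemma}\label{lem:twisted}
We have
$\displaystyle\frac1{nk}\sum_{y\in K}\sum_{a\in L(y)}\tau(y,a)\le1032\lambda$.
\end{lemma}

\begin{proof}
Fix a blocking family $B$. Each vertex $x\in K$ independently becomes active
with probability $1/2$, and each active vertex picks a uniformly random color
from $L(x)$. An active vertex $x$ keeps its color if this color is not in $B_x$
and is not matched to the color picked by another active vertex. The kept
colors form a partial coloring.

For an uncolored vertex $y$, let $e_y$ be the number of colors in $L(y)$ that
are matched to the colors of at least two colored vertices. If $r$ vertices are
uncolored, then $|U(y)|\ge r-D+e_y$, so $y$ is safe when $e_y\ge D$. Since
$e_y\le n$, Observation~\ref{obs:safe} shows that every outcome satisfies
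\begin{equation}\label{eq:repeats}
 \sum_{y\text{ uncolored}}e_y\le2Dn.
\end{equation}

Let $N=n^2\sum_{y,a}\tau(y,a)$ be the number of quadruples $(y,a,x,x')$ in
which $(x,x')$ is twisted at $(y,a)$. At most $2Dn^3$ of them have
$\pi_{yx}(a)\in B_x$ or $\pi_{yx'}(a)\in B_{x'}$. For each of the others,
consider the following event:
\begin{enumerate}
\item $y$ is not active;
\item $x$ and $x'$ are active and pick $\pi_{yx}(a)$ and $\pi_{yx'}(a)$;
\item no other vertex picks a color matched to $a$, to $\pi_{yx}(a)$ or to
$\pi_{yx'}(a)$.
\end{enumerate}
Its probability is at least
\[
 \frac12\cdot\frac1{(2k)^2}\Bigl(1-\frac3{2k}\Bigr)^k\ge\frac1{64k^2}.
\]
If it occurs, then $x$ and $x'$ keep their colors because the pair is twisted,
and so $a$ is counted by $e_y$. For fixed $y$ and $a$, the events for different
unordered pairs $\set{x,x'}$ are disjoint. Taking expectations in
inequality~\eqref{eq:repeats}, we get
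\[
 \frac{N-2Dn^3}{2}\cdot\frac1{64k^2}\le2Dn.
\]
Hence $N\le258Dnk^2$. By~\eqref{eq:range}, the average in the statement is
$N/(n^3k)\le258Dk/n^2\le1032\lambda$.
\end{proof}

\subsection{An approximate Hall condition}\label{subsec:greedy}

Let $y,y_1,\ldots,y_p$ be independent uniformly random vertices of $K$. For a
blocking family $B$, define
\[
 I(B)=\E\,\Bigl|\bigcap_{j=1}^p\pi_{y_jy}(B_{y_j})\Bigr|
 \qquad\text{and}\qquad
 T(B)=\E\sum_{a\in B_y}\tau(y,a).
\]
Thus $I(B)$ counts the colors forbidden at all of $y_1,\ldots,y_p$, where
colors at different vertices are compared by transporting them to $y$.

\begin{lemma}\label{lem:hall}
Every blocking family $B$ satisfies
\[
 k-n\le I(B)+2p\ln(1/\lambda)\,T(B)+o(D).
\]
\end{lemma}

\begin{proof}
For $y\in K$ and $a\in B_y$, let $\theta(y,a)$ be the proportion of vertices
$x\in K$ with $\pi_{yx}(a)\notin B_x$. Put
\[
 r_0=\bigl\lceil D/\sqrt\lambda\,\bigr\rceil=\bigl\lceil k\sqrt\lambda\,\bigr\rceil
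 \qquad\text{and}\qquad
 \Lambda=\sum_{r=r_0+1}^n\frac1r.
\]
Then $2D\le r_0<n$ and $\Lambda\le\frac12\ln(1/\lambda)$. Moreover, each of
$1/\Lambda$, $1/r_0$ and $D/r_0$ tends to zero with $\lambda$.

Take a uniformly random ordering $x_1,\ldots,x_n$ of $K$, and put $y=x_1$. For
$r=n,n-1,\ldots,r_0+1$, in this order, \emph{step $r$} gives $x_r$ a uniformly
random color from the current set $U(x_r)$. Exactly $r$ vertices are uncolored
just before step $r$, so $|U(x_r)|\ge r-D\ge r/2$ at that time.

A color $a\in B_y$ is \emph{open} as long as it is not matched to the color of
any colored vertex, and is \emph{closed} afterwards. Let $O_r$ be the set of
open colors just before step $r$, and let $O$ be the set of open colors at the
end. Put
\[
 \Theta=\sum_{a\in O}\theta(y,a),
\]
and let $X_r$ be the number of colors $a\in O_r$ such that
$\pi_{yx_r}(a)\in U(x_r)$ just before step $r$.

\begin{claim}\label{cl:available}
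For $r_0<r\le n$, we have
$\E X_r\ge\E\Theta-D/\sqrt{r_0}-4\Lambda\,T(B)$.
\end{claim}

\begin{proof}
Let $X_r'$ be the number of colors $a\in O_r$ with
$\pi_{yx_r}(a)\notin B_{x_r}$. Let $R=\set{x_2,\ldots,x_r}$ and, for
$a\in B_y$, let $\theta_R(a)$ be the proportion of vertices $x\in R$ with
$\pi_{yx}(a)\notin B_x$. Given $y$, the vertices $x_{r+1},\ldots,x_n$ and their
colors, the set $O_r$ is determined and $x_r$ is uniform in $R$. Since
$O\subseteq O_r$, it follows that
\[
 \E X_r'=\E\sum_{a\in O_r}\theta_R(a)
 \ge\E\Theta-\E\sum_{a\in B_y}\max\set{\theta(y,a)-\theta_R(a),0}.
\]
Given only $y$, the set $R$ is a uniformly random $(r-1)$-subset of
$K\setminus\set y$. The vertex $y$ itself is not counted by $\theta(y,a)$, so
$\theta_R(a)$ has mean at least $\theta(y,a)$. Its variance is at most
$1/(r-1)\le1/r_0$. Therefore
\[
 \E X_r'\ge\E\Theta-D/\sqrt{r_0}.
\]

Now suppose that $a$ is counted by $X_r'$ but not by $X_r$. Then, for some
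$i>r$, the color of $x_i$ is the one matched to $\pi_{yx_r}(a)$. Since $a$ is
open, this color is not $\pi_{yx_i}(a)$. Thus $(x_r,x_i)$ is twisted at
$(y,a)$. Given $y$, this pair is twisted with probability
\[
 \frac{n^2\,\tau(y,a)}{(n-1)(n-2)}\le2\tau(y,a).
\]
Given the whole ordering, $x_i$ receives any specified color with probability
at most $2/i$. Summing over $i>r$ and $a\in B_y$, we obtain
$\E(X_r'-X_r)\le4\Lambda\,T(B)$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:open}
We have $\E\Theta\le2\ln(1/\lambda)\,T(B)+o(D)$.
\end{claim}

\begin{proof}
Given the ordering and the earlier colors, step $r$ closes a color with
probability $X_r/|U(x_r)|$. This is at least $X_r/r$ unless $x_r$ is safe.
Given only the earlier vertices and their colors, $x_r$ is uniform among the
$r$ uncolored vertices. By Observation~\ref{obs:safe}, it is safe with
probability at most $D/r_0$. As $X_r\le D$, step $r$ closes a color with
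probability at least $(\E X_r-D^2/r_0)/r$.

At most $D$ colors are closed during the whole process. Summing over $r$ and
applying Claim~\ref{cl:available}, we get
\[
 D\ge\Lambda\Bigl(\E\Theta-\frac D{\sqrt{r_0}}-4\Lambda\,T(B)
 -\frac{D^2}{r_0}\Bigr).
\]
Hence
\[
 \E\Theta\le4\Lambda\,T(B)
 +D\Bigl(\frac1\Lambda+\frac1{\sqrt{r_0}}+\frac D{r_0}\Bigr)
 \le2\ln(1/\lambda)\,T(B)+o(D).\qedhere
\]
\end{proof}

At the end of the process, every color in $L(y)\setminus U(y)$ belongs to $O$
or is matched to the color of one of the $n-r_0$ colored vertices. Thus
$|U(y)|\ge k-(n-r_0)-|O|$. If $y$ is not safe, then $|U(y)|<r_0$, and so
$|O|>k-n$. Given the colored vertices and their colors, $y$ is uniform among
the $r_0$ uncolored vertices, so it is safe with probability at most $D/r_0$.
Using $k-n<D$, we conclude that
\begin{equation}\label{eq:many-open}
 \E|O|\ge(k-n)\Bigl(1-\frac D{r_0}\Bigr)\ge k-n-\frac{D^2}{r_0}.
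\end{equation}

On the other hand, $1\le(1-\theta)^p+p\theta$ for every $\theta\in[0,1]$, so
\[
 |O|\le\sum_{a\in B_y}\bigl(1-\theta(y,a)\bigr)^p+p\,\Theta.
\]
For fixed $y$ and $a\in B_y$, the number $(1-\theta(y,a))^p$ is the probability
that $a\in\pi_{y_jy}(B_{y_j})$ for all $j\in[p]$. Therefore
$\E|O|\le I(B)+p\,\E\Theta$. The lemma now follows from
inequality~\eqref{eq:many-open} and Claim~\ref{cl:open}.
\end{proof}

\subsection{The coloring of $J$}\label{subsec:coloring-J}

Let $z\in K$ and $b\in L(z)$, and let $C$ be a nonempty subset of a member of
$\mathcal P$. If we give each $v\in C$ the color $\pi_{zv}(b)$, then the set of
colors forbidden by $C$ at a vertex $x\in K$ is
\[
 F_x(z,C,b)=\set{\pi_{vx}(\pi_{zv}(b)):v\in C}.
\]
With $y,y_1,\ldots,y_p$ independent and uniform in $K$ as before, define
\[
 g(z,C,b)=\E\,\Bigl|\Bigl(\bigcap_{j=1}^p
 \pi_{y_jy}\bigl(F_{y_j}(z,C,b)\bigr)\Bigr)\setminus\set{\pi_{zy}(b)}\Bigr|,
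\]
and let $\bar g(z,C)$ be the average of $g(z,C,b)$ over $b\in L(z)$. We show
that $\bar g(z,C)$ is small for a typical $z$. For this we need the following
theorem of Bollob\'as~\cite{Bollobas}.

\begin{lemma}\label{lem:bollobas}
Let $A_1,\ldots,A_q,R_1,\ldots,R_q$ be sets of size $u$ such that
$A_j\cap R_i=\varnothing$ if and only if $i=j$. Then $q\le\binom{2u}{u}$.
\end{lemma}

\begin{lemma}\label{lem:reference}
Every nonempty subset $C$ of a member of $\mathcal P$ satisfies
\[
 \frac1n\sum_{z\in K}\bar g(z,C)\le\frac{s\,4^s}{p+1}.
\]
\end{lemma}

\begin{proof}
Fix vertices $y,y_0,y_1,\ldots,y_p$ of $K$, not necessarily distinct. For
$i,j\in\set{0,\ldots,p}$, $a\in L(y)$ and $b\in L(y_i)$, let
\[
 A_j(a)=\set{\pi_{y_jv}(\pi_{yy_j}(a)):v\in C}
 \qquad\text{and}\qquad
 R_i(b)=\set{\pi_{y_iv}(b):v\in C}.
\]
Each of these sets contains exactly one color from $L(v)$ for each $v\in C$.
Observe that
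\[
 A_j(a)\cap R_i(b)\ne\varnothing
 \quad\Longleftrightarrow\quad
 a\in\pi_{y_jy}\bigl(F_{y_j}(y_i,C,b)\bigr).
\]
For $j=i$, the condition on the right says that $a=\pi_{y_iy}(b)$.

Call a triple $(i,a,b)$ \emph{exceptional} if $R_i(b)$ is disjoint from
$A_i(a)$ and meets $A_j(a)$ for every $j\ne i$. For fixed $a$,
Lemma~\ref{lem:bollobas} shows that at most $\binom{2|C|}{|C|}\le4^s$ indices
$i$ occur in exceptional triples. For fixed $i$ and $a$, at most $s$ colors $b$
occur, since the sets $R_i(b)$ are pairwise disjoint and must meet the set
$A_j(a)$ for a fixed $j\ne i$. Hence there are at most $ks\,4^s$ exceptional
triples.

Now choose $y,y_0,\ldots,y_p$ independently and uniformly from $K$. By
symmetry, the expected number of exceptional triples with $i=0$ is at most
$ks\,4^s/(p+1)$. By the equivalence above, this expectation equals
$\E\sum_{b\in L(y_0)}g(y_0,C,b)=k\,\E\,\bar g(y_0,C)$.
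\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
The members of $\mathcal P$ have at most $2^sD$ nonempty subsets in total. By
Lemma~\ref{lem:reference}, we can fix $z\in K$ such that
\begin{equation}\label{eq:good-z}
 \sum_C\bar g(z,C)\le\frac{s\,8^sD}{p+1}\le\frac{\varepsilon^2D}{10},
\end{equation}
where the sum is over all these subsets. Let $C_1,\ldots,C_h$ be the refinement
of $\mathcal P$ that the hypothesis provides for $z$. In particular,
\begin{equation}\label{eq:classes}
 h\le k-n-\varepsilon D.
\end{equation}

We choose colors $b_1,\ldots,b_h\in L(z)$ one at a time and set
$\varphi(v)=\pi_{zv}(b_i)$ for $v\in C_i$. Suppose that $b_1,\ldots,b_{i-1}$
have been chosen, and put $C_{<i}=C_1\cup\cdots\cup C_{i-1}$. For $b\in L(z)$,
define
\begin{align*}
 \mu_i(b)&=\sum_{v\in C_i}\E\,\tau\bigl(y,\pi_{vy}\pi_{zv}(b)\bigr),\\
 \nu_i(b)&=\sum_{v\in C_i}\sum_{w\in C_{<i}}
 \Pr\bigl[\pi_{y_1y}\pi_{vy_1}\pi_{zv}(b)
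 =\pi_{y_2y}\pi_{wy_2}(\varphi(w))\bigr],
\end{align*}
where $y,y_1,y_2$ are independent and uniform in $K$, and juxtaposition denotes
composition. All these maps are bijections. Hence the average of $\mu_i(b)$
over $b$ is at most $1032\lambda|C_i|$, by Lemma~\ref{lem:twisted}. Likewise,
for fixed $v,w,y,y_1,y_2$, exactly one color $b$ satisfies the equation in the
definition of $\nu_i$, so the average of $\nu_i(b)$ is at most
$|C_i|D/k=\lambda|C_i|$.

We require $b_i$ to satisfy the following conditions:
\begin{enumerate}
\item\label{it:list} $\pi_{zv}(b_i)\in S_v$ for every $v\in C_i$;
\item\label{it:proper} no color $\pi_{zv}(b_i)$ with $v\in C_i$ is matched to a
color already used on $C_{<i}$;
\item\label{it:g} $g(z,C_i,b_i)\le(5/\varepsilon)\,\bar g(z,C_i)$;
\item\label{it:mu} $\mu_i(b_i)\le(5/\varepsilon)\cdot1032\lambda|C_i|$;
\item\label{it:nu} $\nu_i(b_i)\le(5/\varepsilon)\,\lambda|C_i|$.
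\end{enumerate}
At least $\varepsilon k$ colors satisfy~\ref{it:list}, by
inequality~\eqref{eq:rich}. At most $sD<\varepsilon k/5$ colors
violate~\ref{it:proper}. By Markov's inequality, each of~\ref{it:g},
\ref{it:mu} and~\ref{it:nu} is violated by at most $\varepsilon k/5$ colors.
So a suitable $b_i$ exists.

Each $C_i$ is independent, so $\varphi$ is a coloring of $J$ with
$\varphi(v)\in S_v$ for all $v$. Let $B$ be the blocking family that it defines
through equation~\eqref{eq:family}. By~\ref{it:mu},
\begin{equation}\label{eq:T-bound}
 T(B)\le\sum_{i=1}^h\mu_i(b_i)\le\frac{5160\lambda D}{\varepsilon}.
\end{equation}

To bound $I(B)$, fix $y,y_1,\ldots,y_p$, and say that a vertex $v\in J$
\emph{forbids} a color $a\in L(y)$ \emph{at} $y_j$ if
$\pi_{y_jy}\pi_{vy_j}(\varphi(v))=a$. The colors counted by $I(B)$ are those
forbidden at all of $y_1,\ldots,y_p$. We divide them into two types.

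A color has the first type if there is a single class $C_i$ that contains, for
every $j\in[p]$, a vertex forbidding it at $y_j$. By~\ref{it:g} and
inequality~\eqref{eq:good-z}, the expected number of these colors is at most
\[
 \sum_{i=1}^h\bigl(1+g(z,C_i,b_i)\bigr)\le h+\frac{\varepsilon D}{2}.
\]
Every other color is forbidden at $y_1$ by some vertex $v$ and, for some
$j\in\set{2,\ldots,p}$, at $y_j$ by a vertex $w$ in a different class. The
probability that $v$ forbids at $y_1$ the same color that $w$ forbids at $y_j$
does not depend on $j$ and is symmetric in $v$ and $w$. By~\ref{it:nu}, the
expected number of colors of this second type is therefore at most
\[
 2(p-1)\sum_{i=1}^h\nu_i(b_i)\le\frac{10p\lambda D}{\varepsilon}=o(D).
\]
Thus $I(B)\le h+\varepsilon D/2+o(D)$.

Since $\lambda\ln(1/\lambda)$ tends to zero with $\lambda$,
inequality~\eqref{eq:T-bound} gives $2p\ln(1/\lambda)\,T(B)=o(D)$.
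Lemma~\ref{lem:hall} now yields
\[
 k-n\le h+\frac{\varepsilon D}{2}+o(D).
\]
For sufficiently small $\lambda$, this contradicts
inequality~\eqref{eq:classes}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bernshteyn}
A.~Bernshteyn,
The asymptotic behavior of the correspondence chromatic number,
\emph{Discrete Math.} 339 (2016), 2680--2692.

\bibitem{BKZ}
A.~Bernshteyn, A.~Kostochka and X.~Zhu,
DP-colorings of graphs with high chromatic number,
\emph{European J. Combin.} 65 (2017), 122--129.

\bibitem{Bollobas}
B.~Bollob\'as,
On generalized graphs,
\emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{BPP}
M.~Bonamy, T.~Perrett and L.~Postle,
Colouring graphs with sparse neighbourhoods: bounds and applications,
\emph{J. Combin. Theory Ser. B} 155 (2022), 278--317.

\bibitem{Bradshaw}
P.~Bradshaw,
Separating the online and offline DP-chromatic numbers,
arXiv:2205.07157.

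\bibitem{DGK}
L.~Duraj, G.~Gutowski and J.~Kozik,
Chip games and paintability,
\emph{Electron. J. Combin.} 23(3) (2016), P3.3.

\bibitem{DvorakPostle}
Z.~Dvo\v{r}\'ak and L.~Postle,
Correspondence coloring and its application to list-coloring planar graphs
without cycles of lengths 4 to 8,
\emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor,
Choosability in graphs,
\emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{GuXu}
Y.~Gu and R.~Xu,
The strong fractional choice number can exceed the choice number by an
arbitrarily large amount,
arXiv:2611.03236.

\bibitem{KKLZ}
S.-J.~Kim, A.~Kostochka, X.~Li and X.~Zhu,
On-line DP-coloring of graphs,
\emph{Discrete Appl. Math.} 285 (2020), 443--453.

\bibitem{KKLZ2012}
S.-J.~Kim, Y.~S.~Kwon, D.~D.-F.~Liu and X.~Zhu,
On-line list colouring of complete multipartite graphs,
\emph{Electron. J. Combin.} 19(1) (2012), P41.

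\bibitem{MolloyReed}
M.~Molloy and B.~Reed,
A bound on the strong chromatic index of a graph,
\emph{J. Combin. Theory Ser. B} 69 (1997), 103--109.

\bibitem{Schauz}
U.~Schauz,
Mr.~Paint and Mrs.~Correct,
\emph{Electron. J. Combin.} 16(1) (2009), R77.

\bibitem{Zhu}
X.~Zhu,
On-line list colouring of graphs,
\emph{Electron. J. Combin.} 16(1) (2009), R127.

\end{thebibliography}

\end{document}
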